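\documentclass[11pt,oneside,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE \textsc{Quantum Grassmann Matrices at Any Temperature}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.8cm}

\begin{abstract}
\noindent
We solve the $U(N)\times U(L)$ invariant quantum mechanics of an $N\times L$ fermionic matrix with a quartic interaction. The large $N$ solution holds for every temperature, every ratio $L/N$ and both signs of the coupling. We show that the eigenvalue integral used so far for this model contains a symmetry breaking field which survives at large $N$, and we give the integral for the invariant theory. There is exactly one thermal phase transition. It is of third order, and we find the critical curve in closed form, together with the energy and specific heat of both phases. The real time two-point function is a sum of two Bessel functions above the transition and develops a spectral gap below it. An out-of-time-order four-point function is determined by the two-point function and grows linearly at late times.
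\end{abstract}

\section{Introduction}

This paper concerns an $N\times L$ matrix of quantum mechanical fermions with a quartic interaction. The model was studied by Anninos and Silva \cite{AS} (see also \cite{ADM}). It has a finite Hilbert space, no disorder and a 't~Hooft limit, so it is a natural place to follow the emergence of a bosonic matrix from discrete variables. Our aim is to find its phases and real time correlations at all temperatures.

In \cite{AS} the partition function was written as an eigenvalue integral with a $\sinh^2$ repulsion. Its phases were described qualitatively, and the two-point function was estimated at high temperature. Tierz \cite{Tierz} evaluated this integral at finite $N$ using Stieltjes--Wigert polynomials. Semp\'e and Silva \cite{SS} found its one-cut large $N$ solution and a third order transition, which they characterized analytically for $L/N\gg1$ and located numerically in general. They also showed that for $L=1$ the integral describes a Hamiltonian which breaks $U(N)$ to $U(1)^N$. On the operator side, Klebanov, Milekhin, Popov and Tarnopolsky \cite{KMPT} expressed the invariant Hamiltonian through Casimirs, and the density of states of a related matrix model was studied near the middle of its spectrum in \cite{GKPPP}. To our knowledge the large $N$ thermodynamics and thermal correlators of the invariant model have not been obtained.

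Here we obtain them. We first identify, for all $N$ and $L$, the Hamiltonian that the $\sinh^2$ integral describes. It differs from the invariant one at leading order in $N$ whenever $\alpha=L/N$ is finite. We then solve the invariant model. With the coupling $\gamma>0$ defined in (\ref{H}), its free energy has a single singularity, a third order transition at
\be\label{crit}
\beta_c=\frac{8\gamma\,\alpha}{1+\alpha}\,\frac{\theta_c}{\sin\theta_c}~,\qquad
\cos\theta_c+\frac{\theta_c}{2}\sin\theta_c=\frac{\alpha-1}{\alpha+1}~,\qquad 0<\theta_c<\pi~.
\ee
The energy and specific heat of both phases are given in (\ref{energy}) and (\ref{heat}). The two-point function is given at finite $N$ in (\ref{Gexact}), and at large $N$ in (\ref{spectral}) and (\ref{bessel}). It shows that the transition is the opening of a gap in the fermion spectral function. The out-of-time-order correlator is (\ref{otoc}). We do not revisit the large $N$ limit of the $\sinh^2$ integral itself.

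Our approach is to treat the thermal ensemble as a random Young diagram, and several of the tools are borrowed. At infinite temperature the diagram follows the Krawtchouk ensemble, whose limit shape is known \cite{DS,NPS}. Its large $N$ limit is a constrained equilibrium problem of the type studied in \cite{Johansson,BKMM}, and the mechanism of the transition is that of Douglas and Kazakov \cite{DK}. A transition of this kind also occurs in an $SU(N)$ ferromagnet of fundamental spins \cite{PS}. Sums over diagrams were used to compute correlators of probe fields in \cite{IOP,GS}, and for the model of \cite{IOP} the four-point function was found not to be chaotic in \cite{MPRS}. Our matrix elements rest on Kerov's transition measure \cite{Kerov} and on the Jucys--Murphy operators \cite{OV,Biane}.

The paper is arranged as follows. Section \ref{model} treats the model at finite $N$, in both the Hilbert space and the bosonic picture. Section \ref{phases} derives the phase structure, and section \ref{corr} the correlation functions. In appendix \ref{endpoints} we solve the endpoint equations of the low temperature phase. In appendix \ref{negative} we extend everything to $\gamma<0$.

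\section{Fermionic matrix model}\label{model}

In this section we define the model and give two exact expressions for its partition function. The fermions obey $\{\psi^{iA},\bar\psi^{Bj}\}=\delta^{ij}\delta^{AB}$, with $i=1,\ldots,N$ and $A=1,\ldots,L$. The Hamiltonian is
\be\label{H}
H=-\frac{1}{4L\gamma}\sum_{i,j}Q_{ij}Q_{ji}~,\qquad Q_{ij}=\sum_A\bar\psi^{Ai}\psi^{jA}-\frac L2\,\delta_{ij}~.
\ee
Its quartic part is $(4L\gamma)^{-1}\bar\psi^{Ai}\psi^{iB}\bar\psi^{Bj}\psi^{jA}$, so our $\gamma$ is the $\tilde\gamma$ of \cite{AS}. Any other invariant ordering adds a constant and a chemical potential for the fermion number. We have chosen the ordering that respects charge conjugation, $Q_{ij}\to-Q_{ji}$. For $N=1$ it gives the vector Hamiltonian of \cite{AS}.

We take $\gamma>0$ until appendix \ref{negative}, and use the parameters
\be
K=N+L~,\qquad m=\frac{L-N}{K}=\frac{\alpha-1}{\alpha+1}~,\qquad g=\frac{K}{4L\gamma}~,\qquad b=\beta g~.
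\ee
Thus $H=-(g/K)\,\tr Q^2$ and $NL=K^2(1-m^2)/4$.

\subsection{Hilbert space picture}

By skew Howe duality \cite{Howe}, the Fock space is a direct sum of subspaces $\mathcal H_\lambda$, one for each Young diagram $\lambda$ with at most $N$ rows and $L$ columns. The space $\mathcal H_\lambda$ is the product of the irreducible representation $\lambda$ of $U(N)$ and the transposed representation $\lambda'$ of $U(L)$. Define
\be
h_i=\lambda_i+N-i~,\qquad \ell_i=h_i-\frac{K-1}{2}~,\qquad \rho_i=\frac{N+1}{2}-i~.
\ee
Since $\tr Q^2$ is the quadratic Casimir, the energy of $\mathcal H_\lambda$ is \cite{KMPT}
\be\label{E}
E_\lambda=-\frac gK\sum_{i=1}^N\left(\ell_i^2-\rho_i^2\right)~,\qquad \sum_i\rho_i^2=\frac{N(N^2-1)}{12}~.
\ee

We regard the $h_i$ as $N$ particles on the sites $0,1,\ldots,K-1$. The $L$ holes sit at $K-1-(\lambda'_A+L-A)$ \cite{Macdonald}, so they encode $\lambda'$ in the same way. Set $\sigma_j=+1$ on particles and $\sigma_j=-1$ on holes. Weyl's dimension formula for the two groups gives
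\be\label{d}
d_\lambda\equiv\dim\mathcal H_\lambda=\frac{\prod_{j<k,\ \sigma_j=\sigma_k}(k-j)}{\prod_{j=0}^{N-1}j!\,\prod_{j=0}^{L-1}j!}~,\qquad Z[\beta]=\sum_\lambda d_\lambda\, e^{-\beta E_\lambda}~.
\ee
For example, $N=L=2$ gives
\be\label{Z22}
Z[\beta]=3+10\,e^{\beta/4\gamma}+3\,e^{\beta/2\gamma}~.
\ee

\subsection{Bosonic picture}

Consider the family of eigenvalue integrals
\be\label{Zs}
Z_s[\beta]=\mathcal N_s\int\prod_i d\mu_i\,\prod_{i<j}\sinh\frac{\mu_i-\mu_j}{2}\,\sinh\frac{s(\mu_i-\mu_j)}{2}\,\prod_i\Big(2\cosh\frac{\mu_i}{2}\Big)^{L}e^{-L\gamma\mu_i^2/\beta}~,
\ee
where $1/\mathcal N_s$ is the same integral without the factors $(2\cosh\frac{\mu_i}{2})^L$. The integral of \cite{AS,Tierz,SS}, normalized to $2^{NL}$ at $\beta=0$, is $Z_1$.

The product of hyperbolic cosines is the character of the Fock space. Weyl's character formula gives
\be
\prod_i\Big(2\cosh\frac{\mu_i}{2}\Big)^{L}=\Tr e^{\sum_i\mu_iQ_{ii}}=\sum_\lambda\dim_{U(L)}(\lambda')\,\chi_\lambda(\mu)~,\qquad
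\chi_\lambda(\mu)=\frac{\det e^{\mu_i\ell_j}}{\det e^{\mu_i\rho_j}}~,
\ee
with $\det e^{\mu_i\rho_j}=\prod_{i<j}2\sinh\frac{\mu_i-\mu_j}{2}$. Put $\kappa=\beta/4L\gamma$. The Gaussian average of $e^{\mu\cdot v}$ is $e^{\kappa v^2}$. Expanding both determinants, we find
\be
\left\langle\det e^{\mu_i\ell_j}\,\det e^{s\mu_i\rho_j}\right\rangle_{\rm Gauss}=N!\;e^{\kappa(\ell^2+s^2\rho^2)}\det e^{2\kappa s\rho_i\ell_j}~.
\ee
The normalization $\mathcal N_s$ divides this by its value at $\ell=\rho$, which leaves $e^{-\beta E_\lambda}\chi_\lambda(2\kappa s\rho)$. Summing over $\lambda$,
\be\label{twist}
Z_s[\beta]=\Tr e^{-\beta H_s}~,\qquad H_s=H-\frac{s}{2L\gamma}\sum_i\rho_i\,Q_{ii}~.
\ee
So the $\sinh^2$ integral describes the model in an external field along the Weyl vector. This extends the $L=1$ observation of \cite{SS} to all $L$. The invariant model is the limit $s\to0$:
\be\label{Z0}
Z[\beta]=\mathcal N\int\prod_i d\mu_i\,\prod_{i<j}(\mu_i-\mu_j)\sinh\frac{\mu_i-\mu_j}{2}\,\prod_i\Big(2\cosh\frac{\mu_i}{2}\Big)^{L}e^{-L\gamma\mu_i^2/\beta}~,
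\ee
with $\mathcal N$ defined in the same way as $\mathcal N_s$.

As a check, take $N=L=2$ and $s=1$. The field splits the $U(N)$ triplet and doublets in (\ref{Z22}), and gives
\be
Z_1=3+4e^{\beta/8\gamma}+3e^{\beta/4\gamma}+4e^{3\beta/8\gamma}+e^{\beta/2\gamma}+e^{3\beta/4\gamma}~,
\ee
as found in \cite{AS}. No invariant ordering can produce these levels. A chemical potential only splits the middle level of (\ref{Z22}), and it leaves the spectrum symmetric about its mean.

The field also matters at large $N$. At $\beta=0$ the operators $\tr Q^2$ and $\sum_i\rho_iQ_{ii}$ are uncorrelated, and Wick's theorem gives them the leading variances $N^2L^2/8$ and $N^3L/48$. The leading high temperature specific heat of $H_s$ is therefore larger than that of $H$ by a factor $1+2s^2/3\alpha$. From now on we study $H$.

\section{Thermal phase structure}\label{phases}

In this section we take $N,L\to\infty$ with $\alpha$ and $b$ fixed. We reduce the sum over diagrams to a convex minimization and solve it at every temperature.

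\subsection{Large $N$ limit}\label{largeN}

Divide $[-1,1]$ into $K$ equal cells with centers $x_j=(2j+1-K)/K$. Let $\sigma_\lambda(x)$ be the step function equal to $\sigma_j$ on the $j$-th cell. It satisfies
\be\label{class}
|\sigma(x)|\le1~,\qquad \int_{-1}^1dx\,\sigma(x)=-2m~.
\ee
Up to terms independent of $\lambda$, equations (\ref{E}) and (\ref{d}) read
\be
\log d_\lambda-\beta E_\lambda=\frac14\sum_{j\ne k}\sigma_j\sigma_k\log|x_j-x_k|+\frac{bK}{8}\sum_j\sigma_jx_j^2~.
\ee
The average of $\log|x-y|$ over two distinct cells differs from $\log|x_j-x_k|$ by $\mathcal O(|j-k|^{-2})$. Over a single cell it is $\mathcal O(\log K)$. Hence, uniformly in $\lambda$,
\be\label{S}
d_\lambda e^{-\beta E_\lambda}\propto e^{-\frac{K^2}{16}\mathcal S[\sigma_\lambda]+\mathcal O(K\log K)}~,\qquad
\mathcal S[\sigma]=-\iint\sigma(x)\sigma(y)\log|x-y|-b\int x^2\sigma(x)~.
\ee

Given a candidate $\sigma$ in the class (\ref{class}), define
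\be
\Phi(x)=-\int dy\,\sigma(y)\log|x-y|-\frac b2x^2+{\rm const}~.
\ee
Suppose that the constant can be chosen so that
\be\label{EL}
\Phi=0\ \text{ where }|\sigma|<1~,\qquad \Phi\ge0\ \text{ where }\sigma=-1~,\qquad \Phi\le0\ \text{ where }\sigma=+1~.
\ee
Then $\sigma$ is the unique minimum of $\mathcal S$. Indeed, any competitor $\sigma+\delta$ has $\int\delta=0$ and $\Phi\,\delta\ge0$. With $\hat\delta$ the Fourier transform of $\delta$,
\be
\mathcal S[\sigma+\delta]-\mathcal S[\sigma]=2\int\Phi\,\delta+\int_0^\infty\frac{dp}{p}\,|\hat\delta(p)|^2~,
\ee
which is positive unless $\delta=0$.

The thermal ensemble concentrates on this minimum. To see this, note that the functions with $|\sigma|\le1$ form a weakly compact subset of $L^2[-1,1]$. On it $\mathcal S$ is weakly continuous, because the logarithmic kernel is square integrable. Diagrams outside a given weak neighborhood of $\sigma$ therefore have $\mathcal S\ge\mathcal S[\sigma]+2\eta$, for some $\eta>0$ and all large $K$. Distributing the particles with local density $(1+\sigma)/2$ gives a diagram with $\mathcal S\le\mathcal S[\sigma]+\eta$. There are at most $2^K$ diagrams, so by (\ref{S}) the probability of lying outside the neighborhood is exponentially small in $K^2$.

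It remains to solve (\ref{EL}). We call the intervals where $|\sigma|<1$ bands, and we introduce
\be\label{R}
R(z)=bz+\int_{-1}^1\frac{\sigma(y)\,dy}{z-y}~,\qquad R(x+i0)=-\Phi'(x)-i\pi\sigma(x)~.
\ee
Our solutions will be even in $x$, so that
\be\label{Rinf}
R(z)=bz-\frac{2m}{z}+\frac{M}{z^3}+\ldots~,\qquad M=\int_{-1}^1dx\,x^2\sigma(x)~.
\ee
Conversely, let $R$ be analytic off $[-1,1]$ and real on the rest of the real axis, with at most logarithmic singularities and the behavior (\ref{Rinf}). By Cauchy's theorem it has the form (\ref{R}).

\subsection{High temperatures}

For an angle $0<\theta<\pi$ set $a=\sin\theta$ and $u=\cos\theta$. Consider
\be\label{Rhigh}
R(z)=b\,w-\log\frac{w+u}{w-u}~,\qquad w=\sqrt{z^2-a^2}~.
\ee
Comparing with (\ref{Rinf}) we find
\be\label{mhigh}
m=u+\frac b4(1-u^2)~,\qquad M=-u+\frac{u^3}{3}-\frac{b\,a^4}{8}~.
\ee
The right side of the first equation equals $\pm1$ at $u=\pm1$. It therefore has exactly one root in $(-1,1)$, namely
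\be\label{u}
u=\frac2b\,(1-D)~,\qquad D=\sqrt{1-mb+b^2/4}>0~.
\ee
On the band $|x|<a$ the function $R$ is imaginary, so $\Phi$ is constant there, and
\be\label{sigmahigh}
\sigma(x)=-1+\frac{2\varphi-by}{\pi}~,\qquad y=\sqrt{a^2-x^2}~,\qquad \varphi=\arg(u+iy)\in(0,\pi)~.
\ee
For $a<|x|<1$ we have $\sigma=-\,{\rm sgn}\,u$.

We now check the inequalities. For $a<x<1$ we have $0<w<|u|$ and $\Phi'=2\,{\rm artanh}(w/u)-bw$. If $u<0$ this is negative. If $u>0$ it exceeds $(2/u-b)w=2Dw/u>0$. Both signs agree with (\ref{EL}).

On the band, $\sigma\le1$ is evident. The ratio $\varphi/y$ decreases with $y$, since $\varphi$ is concave and vanishes at $y=0$ when $u>0$, and is non-increasing when $u\le0$. Its minimum is at $x=0$, where it equals $\theta/\sin\theta$. Hence $\sigma\ge-1$ holds precisely when
\be
b\le\frac{2\theta}{\sin\theta}~.
\ee
This is strict at $b=0$. By (\ref{mhigh}), equality requires $m=\cos\theta+\frac\theta2\sin\theta$. This function decreases strictly from $1$ to $-1$ on $(0,\pi)$, so it takes the value $m$ at a single angle $\theta_c$. By continuity (\ref{sigmahigh}) is the minimum for all
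\be
0\le b\le b_c=\frac{2\theta_c}{\sin\theta_c}~,
\ee
which is the range $\beta\le\beta_c$ of (\ref{crit}). At $b_c$ the particle density vanishes at the origin.

\subsection{Low temperatures}

For $b>b_c$ we look for two bands, $c<|x|<a$, with $\sigma=-1$ between them. We keep $a=\sin\theta$ and put $\epsilon={\rm sgn}\cos\theta$. Let $Y(z)=\sqrt{(z^2-a^2)(z^2-c^2)}$ be cut along the bands and behave as $z^2$ at infinity, so that $Y<0$ on $(-c,c)$. Define
\be
T_n(z)=2z\,Y(z)\int_{\Gamma_n}\frac{dy}{|Y(y)|\,(z^2-y^2)}~,\qquad \Gamma_0=(0,c)~,\quad\Gamma_1=(a,1)~,\quad\Gamma_2=(1,\infty)~.
\ee
The function $i\pi\,{\rm sgn}({\rm Im}\,z)/Y(z)$ is continuous across the bands and jumps by $2\pi i/Y$ across the rest of the real axis. Cauchy's theorem then gives
\be\label{Tid}
T_0-T_1-T_2=i\pi~,\qquad {\rm Im}\,z>0~.
\ee
We claim that the solution is
\be\label{Rlow}
R=T_0-\epsilon\,T_1~.
\ee
It has $\sigma=-1$ for $|x|<c$ and $\sigma=-\epsilon$ for $a<|x|<1$. (When $a=1$ the term $T_1$ is absent.) By evenness it suffices to check (\ref{EL}) for $x>0$.

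On the band we have $T_0=i\tau_0$, $T_1=-i\tau_1$ and $T_2=-i\tau_2$, where
\be\label{sigmalow}
\tau_n(x)=2x\,|Y(x)|\int_{\Gamma_n}\frac{dy}{|Y(y)|\,|x^2-y^2|}~,\qquad \sigma(x)=-\frac{\tau_0+\epsilon\,\tau_1}{\pi}~.
\ee
Thus $\Phi$ is constant there. The $\tau_n$ are non-negative and add up to $\pi$ by (\ref{Tid}), so $|\sigma|\le1$.

For $0<x<c$ we write $R=i\pi+(1-\epsilon)T_1+T_2$. Here $T_1\ge0$ and $T_2>0$, so $\Phi$ decreases towards the band and $\Phi\ge0$.

For $a<x<1$ we have $T_0>0$ and $T_2<0$. If $\epsilon=1$, then $R=i\pi+T_2$ gives $\Phi'>0$. If $\epsilon=-1$, then $R=-i\pi+2T_0-T_2$ gives $\Phi'<0$. Both signs agree with (\ref{EL}).

The endpoints are fixed by (\ref{Rinf}). At large $z$,
\be
R=Y(z)\sum_{j\ge0}\frac{I_j}{z^{2j+1}}~,\qquad I_j=2\left(\int_0^c-\ \epsilon\int_a^1\right)\frac{y^{2j}\,dy}{|Y(y)|}~,
\ee
and therefore
\be
b=I_0~,\qquad -2m=I_1-\frac{a^2+c^2}{2}I_0~,\qquad M=I_2-\frac{a^2+c^2}{2}I_1-\frac{(a^2-c^2)^2}{8}I_0~.
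\ee
Let $k=c/a$ and $\Delta=\sqrt{1-k^2\sin^2\phi}$. We use the incomplete elliptic integrals $\mathsf F=\int_0^\theta d\phi/\Delta$ and $\mathsf E=\int_0^\theta\Delta\,d\phi$, and abbreviate $U=\cos\theta\,\sqrt{1-c^2}$. Substitute $y=c\sin\phi$ on $\Gamma_0$ and $y=a/\sin\phi$ on $\Gamma_1$, and use
\[
\frac{d}{d\phi}(\Delta\cot\phi)=\frac{k^2\sin^2\phi}{\Delta}-\frac{1}{\Delta\sin^2\phi}~.
\]
For either sign of $\epsilon$ this gives $I_0=2\mathsf F/a$ and $I_1=2a(\mathsf F-\mathsf E)-2U$. Integrating $d(yY)$ over $\Gamma_0$ and $\Gamma_1$ gives $3I_2-2(a^2+c^2)I_1+a^2c^2I_0=-2U$. We arrive at
\be\label{ends}
b=\frac{2\,\mathsf F}{a}~,\qquad m=U+a\,\mathsf E-\frac b4(a^2-c^2)~,
\ee
\be\label{M}
M=-\frac13\left[m(a^2+c^2)+2U+\frac b8(a^2-c^2)^2\right]~.
\ee
In appendix \ref{endpoints} we show that (\ref{ends}) has a solution for every $b>b_c$. The quantities $\theta$ and $c^2$ are increasing analytic functions of $b$, starting from $\theta_c$ and $0$. This completes the solution of (\ref{EL}).

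\subsection{Thermodynamic properties}

Let $f(b)=\lim K^{-2}\log Z$, so that $f(0)=\frac14(1-m^2)\log2$. From (\ref{E}), the energy is
\be\label{energy}
-\lim\frac{\langle H\rangle_\beta}{gK^2}=f'(b)=\frac{M}{16}+\frac1{24}-\frac{(1-m)^3}{96}~.
\ee
Here $M$ is given by (\ref{M}) in both phases, since at $c=0$ that formula reduces to (\ref{mhigh}).

At high temperatures $du/db=-a^2/4D$, and so $dM/db=a^4/8$. At low temperatures appendix \ref{endpoints} gives $dM/db=(a^2-c^2)^2/8$. The specific heat is therefore fixed by the endpoints alone:
\be\label{heat}
\frac{C_V}{K^2}=b^2f''(b)=\frac{b^2\,(a^2-c^2)^2}{128}~,
\ee
with $c=0$ for $b\le b_c$. At $b\to0$ this reproduces the variance $N^2L^2/8$ of $\tr Q^2$.

It follows that $f$ is analytic for $b\ne b_c$. In particular, nothing singular happens when $\theta$ crosses $\pi/2$ and the bands touch the ends of the chain. At $b_c$ the specific heat is continuous. So is $d\theta/db$, while
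\be\label{gap}
c^2=\frac{\sin^3\theta_c}{\theta_c-\sin\theta_c\cos\theta_c}\,(b-b_c)+\ldots
\ee
switches on linearly (see appendix \ref{endpoints}). Consequently
\be
f'''(b_c^+)-f'''(b_c^-)=-\frac{\sin^5\theta_c}{64\,(\theta_c-\sin\theta_c\cos\theta_c)}\ne0~.
\ee
The transition is of third order for every $0<\alpha<\infty$.

\subsubsection*{\it Summary}

The model has two phases, separated by the curve (\ref{crit}). Expanding near $\theta_c=0$ and $\theta_c=\pi$,
\be
\beta_c=8\gamma\left(1+\frac{2}{\sqrt{3\alpha}}+\ldots\right)\quad(\alpha\to\infty)~,\qquad\qquad \beta_c\to2\pi^2\gamma\quad(\alpha\to0)~.
\ee
The first limit is the transition of the vector model \cite{AS}. In the second, the Boltzmann factor is that of $U(L)$ Yang--Mills theory on a sphere of area $\beta/2\gamma$, by (\ref{dual}) below, and we recover the critical area $\pi^2$ of \cite{DK}. For square matrices $\theta_c\tan\theta_c=-2$, and $\beta_c\approx15.6\,\gamma$.

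\section{Correlation functions}\label{corr}

In this section we calculate real time correlators, first at finite $N$ and then in the large $N$ limit. We write $I=(i,A)$ for the pair of indices and $P_\lambda$ for the projector on $\mathcal H_\lambda$.

\subsection{Hilbert space picture}

The operator $\bar\psi^I$ takes $\lambda$ to diagrams $\nu$ with one more box. Adding a box to row $r$ moves a particle from $h_r$ to $h_r+1$. The box has content $\mathsf c=\lambda_r+1-r$. In terms of the point $x$ between the two cells,
\be\label{hop}
x=\frac{2\mathsf c+N-L}{K}~,\qquad E_\nu-E_\lambda=-g\,x~.
\ee
By Schur's lemma $\sum_I\psi^IP_\nu\bar\psi^I=\sum_\lambda W_{\lambda\nu}P_\lambda$ for some numbers $W_{\lambda\nu}\ge0$. Hence
\be\label{Gsum}
G(t)\equiv\frac1{NL}\sum_I\langle\psi^I(t)\bar\psi^I(0)\rangle_\beta=\frac1Z\sum_\lambda d_\lambda e^{-\beta E_\lambda}\sum_\nu\frac{W_{\lambda\nu}}{NL}\,e^{igxt}~.
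\ee

To find $W$, view $n$-fermion states as antisymmetric tensors with $n$ slots in $\mathbb C^N\otimes\mathbb C^L$. Then $\bar\psi^Iv=\sqrt{n+1}\,\mathsf A\,(v\otimes e_I)$, where $\mathsf A$ antisymmetrizes. Let $\lambda$ have $n$ boxes, and let $\mathsf n_\lambda$ be the dimension of the corresponding representation $\mathsf S_\lambda$ of the symmetric group. We have
\be
\sum_I\bar\psi^IP_\lambda\psi^I=(n+1)\,\mathsf A\,(P_\lambda\otimes1)\,\mathsf A~.
\ee
By Schur--Weyl duality, a state in $\mathcal H_\nu$ is a vector in the $U(N)\times U(L)$ representation times the unique antisymmetric vector in $\mathsf S_\nu\otimes\mathsf S_{\nu'}$. The reduced density matrix of the latter on $\mathsf S_\nu$ commutes with all permutations, so it is maximally mixed. The operator $P_\lambda\otimes1$ acts as the projector on the single copy of $\mathsf S_\lambda$ in $\mathsf S_\nu$, and thus has expectation value $\mathsf n_\lambda/\mathsf n_\nu$. Taking the trace over $\mathcal H_\nu$ gives
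\be
d_\lambda W_{\lambda\nu}=(n+1)\,d_\nu\,\frac{\mathsf n_\lambda}{\mathsf n_\nu}~.
\ee

We now use the hook-content and Frobenius formulas \cite{Macdonald},
\be
d_\lambda=\Big(\frac{\mathsf n_\lambda}{n!}\Big)^2\prod_{\text{boxes}}(N+\mathsf c)(L-\mathsf c)~,\qquad \mathsf n_\lambda=n!\,\frac{\prod_{i<j}(h_i-h_j)}{\prod_ih_i!}~.
\ee
For the added box $(N+\mathsf c)(L-\mathsf c)=K^2(1-x^2)/4$, and so
\be
\frac{W_{\lambda\nu}}{NL}=\frac{1-x^2}{1-m^2}\,\pi_{\lambda\nu}~,\qquad
\pi_{\lambda\nu}=\frac{\mathsf n_\nu}{(n+1)\,\mathsf n_\lambda}=\frac1{h_r+1}\prod_{j\ne r}\frac{h_r+1-h_j}{h_r-h_j}~.
\ee
The $\pi_{\lambda\nu}$ are Kerov's transition probabilities \cite{Kerov}. They are the residues at $z=x$ of
\be
\frac1{z+1}\prod_{i=1}^N\frac{z-x_{h_i}+1/K}{z-x_{h_i}-1/K}=\frac1{\sqrt{z^2-1}}\exp\left(\frac12\int_{-1}^1\frac{\sigma_\lambda(y)\,dy}{z-y}\right)~.
\ee
The only other possible poles are at $z=\pm1$, and these are removed by the factor $1-z^2$. We obtain
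\be\label{Gexact}
G(t)=-\frac1{1-m^2}\oint\frac{dz}{2\pi i}\,\sqrt{z^2-1}\;e^{igzt}\left\langle\exp\left(\frac12\int_{-1}^1\frac{\sigma_\lambda(y)\,dy}{z-y}\right)\right\rangle_{\!\beta}~,
\ee
where the contour encircles $[-1,1]$ counterclockwise. This is exact for all $N$, $L$ and $\beta$.

\subsection{Large $N$ limit}

On a fixed contour, the exponential in (\ref{Gexact}) is a bounded and weakly continuous function of $\sigma_\lambda$. By section \ref{largeN} we may replace $\sigma_\lambda$ by the minimum. Uniformly for $t$ in bounded sets,
\be\label{GR}
G(t)\to-\frac1{1-m^2}\oint\frac{dz}{2\pi i}\,\sqrt{z^2-1}\;e^{igzt}\,e^{(R(z)-bz)/2}~.
\ee
The integrand is bounded near $[-1,1]$, so we can collapse the contour. By (\ref{R}) the discontinuity is proportional to $\cos(\pi\sigma/2)$. It vanishes off the bands, and on the bands ${\rm Re}\,R=0$. Using the evenness of $\sigma$ we find, at any temperature,
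\be\label{spectral}
G(t)=\int d\omega\,\frac{\varrho(\omega)\,e^{-i\omega t}}{1+e^{-\beta\omega}}~,\qquad
\varrho(\omega)=\frac{2\cosh(\beta\omega/2)}{\pi g\,(1-m^2)}\,\sqrt{1-\frac{\omega^2}{g^2}}\;\cos\left[\frac\pi2\,\sigma\Big(\frac\omega g\Big)\right]~,
\ee
with $\varrho=0$ for $|\omega|>g$. The spectral function $\varrho$ is supported on $gc\le|\omega|\le ga$. The bands of the Young diagram are thus the frequency bands of the fermion.

\subsubsection*{\it High temperatures}

For $\beta\le\beta_c$, equation (\ref{Rhigh}) gives $-\sqrt{z^2-1}\,e^{R/2}=(u-w)\,e^{bw/2}$. The substitution $z=\frac a2(\zeta+1/\zeta)$ shows that
\be
\oint\frac{dz}{2\pi i\,w}\,e^{pw-qz}=J_0\big(a\sqrt{p^2-q^2}\big)~.
\ee
We act with $u\,\partial_p-\partial_p^2$ and set $p=b/2$ and $q=b/2-igt$. The result is
\be\label{bessel}
G(t)=\frac{a^2}{1-m^2}\left[D\,\frac{J_1(r)}{r}-\frac{a^2b^2}{4}\,\frac{J_2(r)}{r^2}\right]~,\qquad r=ag\sqrt{t\,(t+i\beta)}~,
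\ee
with $a^2=1-u^2$, and $u$ and $D$ as in (\ref{u}). This holds up to and including the critical temperature.

There are three simple checks. The KMS symmetry $t\to-t-i\beta$ is manifest. Equation (\ref{mhigh}) gives $1-m^2=a^2D-a^4b^2/16$, so $G(0)=1/2$. Finally, evaluating $[H,\bar\psi]$ gives the sum rule
\be
i(1-m^2)\,G'(0)=8g\,[f'(b)-f'(0)]~.
\ee
By (\ref{bessel}) and (\ref{energy}), both sides equal $g\,b\,a^4(24D-a^2b^2)/384$.

At infinite temperature $G=J_1(r)/r$ with $r=t/(2\gamma\sqrt\alpha)$, and $\varrho$ is a semicircle. The same profile appears in the estimate of \cite{AS}, which keeps only the eigenvalue sector. There the time scale is of order $\sqrt{\alpha\gamma\beta}$, whereas the true one stays finite as $\beta\to0$.

\subsubsection*{\it Low temperatures}

As $\beta\to\beta_c$ the weight $\varrho(0)$ goes to zero. For $\beta>\beta_c$ the spectral function is given by (\ref{spectral}) and (\ref{sigmalow}), and it vanishes for $|\omega|<gc$. By (\ref{gap}) this gap opens as $(\beta-\beta_c)^{1/2}$. As $\beta\to\infty$ both $a$ and $c$ tend to $L/K$, and the bands shrink to the lines $\omega=\pm1/4\gamma$ familiar from the vector model.

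Near the inner edge, $\tau_1$ and $\tau_2$ are $|Y|$ times analytic functions. The same is true of $\tau_0$ and $\tau_2$ near the outer edge when $a<1$. Since $\tau_0+\tau_1+\tau_2=\pi$, the spectral function vanishes as a square root at both edges. For $a=1$ the square root at the outer edge is the one displayed in (\ref{spectral}). Together with (\ref{bessel}), this shows that $G(t)$ oscillates with an envelope $t^{-3/2}$ at every non-zero temperature.

\subsection{Four-point function}

Finally, we consider the out-of-time-order correlator
\be
\mathcal C(t)=\frac1{NL}\sum_{I,I'}\left\langle\{\bar\psi^I(t),\bar\psi^{I'}(0)\}^\dagger\,\{\bar\psi^I(t),\bar\psi^{I'}(0)\}\right\rangle_\beta~.
\ee
Let $\mathsf s_{pq}$ exchange the $U(N)$ indices of tensor slots $p$ and $q$, and define
\be
X_q=\frac1K\Big(N-L+2\sum_{p<q}\mathsf s_{pq}\Big)~.
\ee
These are rescaled Jucys--Murphy operators \cite{OV}. They commute with each other, and $X_q$ commutes with permutations of the first $q-1$ slots. Its eigenvalue is the coordinate (\ref{hop}) of the $q$-th box added to the diagram. On $n$-fermion states $H=-g\sum_{q\le n}X_q+{\rm const}$, and this sum commutes with $\mathsf A$. With $F(x)=e^{-igxt}$ it follows that
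\be
\bar\psi^I(t)\,v=\sqrt{n+1}\;\mathsf A\,F(X_{n+1})\,(v\otimes e_I)~.
\ee

Put $\mathsf s=\mathsf s_{n+1,n+2}$. The full exchange of the last two slots is absorbed by $\mathsf A$ at the cost of a sign, and its $U(L)$ part commutes with $X_{n+1}$. Therefore
\be
\{\bar\psi^I(t),\bar\psi^{I'}\}\,v=\sqrt{(n+1)(n+2)}\;\mathsf A\,\big[F(X_{n+2})-\mathsf s\,F(X_{n+1})\,\mathsf s\big]\,(v\otimes e_{I'}\otimes e_I)~.
\ee
From the definition, $\mathsf sX_{n+1}=X_{n+2}\,\mathsf s-2/K$. Applying this inductively to powers of $X_{n+1}$ shows that
\be
F(X_{n+2})-\mathsf s\,F(X_{n+1})\,\mathsf s=\frac2K\,\mathcal D(X_{n+1},X_{n+2})\,\mathsf s~,\qquad \mathcal D(x,x')=\frac{F(x)-F(x')}{x-x'}~.
\ee
Since $\mathcal D$ is symmetric, it depends only on which two boxes $x,x'$ lead from $\lambda$ to the final diagram $\xi$. We obtain the exact operator identity
\be
\{\bar\psi^{Ai}(t),\bar\psi^{Bj}\}\,P_\lambda=\frac2K\sum_\xi\mathcal D(x,x')\,P_\xi\,\bar\psi^{Aj}\bar\psi^{Bi}\,P_\lambda~.
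\ee
Squaring, summing over the indices and using the definition of $W$ twice,
\be\label{Cexact}
\mathcal C(t)=\frac1{4\alpha\gamma^2}\sum_\lambda\frac{d_\lambda e^{-\beta E_\lambda}}{Z}\sum_{\nu,\xi}\frac{W_{\lambda\nu}}{NL}\,\frac{W_{\nu\xi}}{NL}\left|\int_0^tdt'\,e^{ig(x-x')t'}\right|^2~,
\ee
where we used $(1-m^2)g^2=1/4\alpha\gamma^2$. Because $\sum_\nu W_{\lambda\nu}\le NL$, we have $\mathcal C(t)\le t^2/4\alpha\gamma^2$ for all $N$, $L$ and $\beta$.

The diagrams $\lambda$ and $\nu$ differ by one box, so they have the same limit shape. At large $N$ the sums over $\xi$ and $\nu$ therefore each converge to a two-point function, exactly as in (\ref{GR}). We conclude that
\be\label{otoc}
\mathcal C(t)\to\frac1{4\alpha\gamma^2}\int_0^tdt_1\int_0^tdt_2\,\big|G(t_1-t_2)\big|^2~.
\ee
Since $|G|^2$ is integrable, this grows linearly at late times, with slope $(4\alpha\gamma^2)^{-1}\int_{-\infty}^\infty dt\,|G(t)|^2$. At infinite temperature the slope is $4/(3\pi\gamma\sqrt\alpha)$. There is no exponential growth in either phase.

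\appendix

\section{Endpoint equations}\label{endpoints}

In this appendix we solve (\ref{ends}). The equations take a hydrodynamic form of the kind known from the continuum Toda lattice \cite{DM}, and we derive what we need directly.

Write $A=a^2=\sin^2\theta$ and $C=c^2$. We regard $b$, $m$ and $M$ as functions of $(\theta,C)$. They are analytic on the connected domain $0<\theta<\pi$, $C<\sin^2\theta$, and
\be\label{bint}
b=2\int_0^\theta\frac{d\phi}{\sqrt{\sin^2\theta-C\sin^2\phi}}~.
\ee
For $\theta<\pi/2$ set $\sin\phi=a\,y$ and $P(y)=\sqrt{(1-Ay^2)(1-Cy^2)}$. Then $U=P(1)$ and
\be\label{sym}
b=2\int_0^1\frac{dy}{P}~,\qquad m=U+\int_0^1\frac{dy}{P}\left[\frac{A+C}{2}-ACy^2\right]=U+\frac{A-C}{4}\,b+C\int_0^1\frac{1-Ay^2}{P}\,dy~.
\ee
In particular $b$, $m$ and $M$ are symmetric under $A\leftrightarrow C$. Integrating the derivative of $y\sqrt{(1-Ay^2)/(1-Cy^2)}$, written in two ways, gives
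\be\label{totalder}
\frac{U}{1-C}=\int_0^1\frac{dy}{P}\left[1-2Ay^2+\frac{Cy^2(1-Ay^2)}{1-Cy^2}\right]=\int_0^1\frac{1-Ay^2}{P}\,dy-(A-C)\,\partial_Cb~.
\ee

Differentiating the last expression in (\ref{sym}) and using the first form of (\ref{totalder}), we find $\partial_Cm=\frac14(A-C)\,\partial_Cb$. The second form gives
\[
m+2\,\partial_CU-\tfrac14(A-C)\,b=C(A-C)\,\partial_Cb~.
\]
Inserting both in the derivative of (\ref{M}) gives $\partial_CM=-\frac18(A-C)(A+3C)\,\partial_Cb$. The derivatives with respect to $\theta$ follow from the symmetry $A\leftrightarrow C$:
\begin{align}
dm&=\frac{A-C}{4}\,\big(\partial_Cb\,dC-\partial_\theta b\,d\theta\big)~,\label{dm}\\
dM&=\frac{A-C}{8}\,\big[(3A+C)\,\partial_\theta b\,d\theta-(A+3C)\,\partial_Cb\,dC\big]~.\label{dM}
\end{align}
By analyticity these identities hold on the whole domain.

It is clear from (\ref{bint}) that $\partial_Cb>0$. For $C\ge0$ we also have $\partial_\theta b>0$. This follows from (\ref{sym}) when $\theta<\pi/2$, and from (\ref{bint}) when $\theta\ge\pi/2$. By (\ref{dm}), the analytic flow
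\be\label{flow}
\frac{d\theta}{db}=\frac1{2\,\partial_\theta b}~,\qquad \frac{dC}{db}=\frac1{2\,\partial_Cb}
\ee
keeps $m$ fixed. We start it at $(\theta_c,0)$, which solves (\ref{ends}) at $b=b_c$. Along the flow, (\ref{dM}) gives $dM/db=(A-C)^2/8$.

Both $\theta$ and $C$ increase, so the flow continues until it reaches the boundary $C=\sin^2\theta>0$, where $k=1$. It cannot do so at $\theta<\pi/2$, because there (\ref{ends}) gives $m=1$. At $\theta\ge\pi/2$ the integral (\ref{bint}) diverges on the boundary. Hence the solution exists for all $b>b_c$. As $b\to\infty$ we have $k\to1$, $\mathsf E\to2-a$, $U\to a^2-1$ and $(A-C)\,b\to0$. Then $m=2a-1$, so $a,c\to L/K$.

At the starting point,
\be
\partial_Cb=\frac{\theta_c-\sin\theta_c\cos\theta_c}{2\sin^3\theta_c}~,\qquad \partial_\theta b=\frac{2\,(1-\theta_c\cot\theta_c)}{\sin\theta_c}=\frac{2D}{\sin\theta_c}~.
\ee
The first expression gives (\ref{gap}). The second gives $d\theta/db=\sin\theta_c/4D$, which agrees with the high temperature result $du/db=-a^2/4D$.

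\section{Matrix model with $\gamma<0$}\label{negative}

In this appendix we treat the other sign of the coupling. Let $\tilde Q_{AB}=\sum_i\bar\psi^{Ai}\psi^{iB}-\frac N2\delta_{AB}$ generate $U(L)$. Its Casimir is given by the sum in (\ref{E}), with the holes in place of the particles and $L$ in place of $N$. Particles and holes together fill the chain, so
\be\label{dual}
\tr Q^2+\tr\tilde Q^2=\frac{K(K^2-1)-N(N^2-1)-L(L^2-1)}{12}=\frac{NLK}{4}~.
\ee
Up to the constant $-gNL/4$, the Hamiltonian with parameters $(N,L,g)$ is therefore the Hamiltonian with parameters $(L,N,-g)$, acting on the transposed fermions.

The solution for $\gamma<0$ then follows from sections \ref{phases} and \ref{corr} by replacing $g\to|g|$ and $m\to-m$. There is again a single third order transition, at which the spectral gap opens. It lies at
\be
\beta_c=\frac{8|\gamma|\,\alpha}{1+\alpha}\,\frac{\theta_c}{\sin\theta_c}~,\qquad \cos\theta_c+\frac{\theta_c}{2}\sin\theta_c=\frac{1-\alpha}{1+\alpha}~.
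\ee
For large $\alpha$ we have $\beta_c\approx2\pi^2\alpha|\gamma|$. The transition moves to zero temperature, in agreement with its absence in the vector model of this sign \cite{AS}.

\end{document}
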